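\documentclass[aps,preprint,amsmath,amssymb,11pt]{revtex4}
\begin{document}

\title{Extending the reach for the custodial fiveplet Higgs of the Georgi-Machacek model at the International Linear Collider with polarized beams and six-jet events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The custodial fiveplet of the Georgi-Machacek model can be produced with a weak boson at the International Linear Collider (ILC), at a rate proportional to $s_H^2=\sin^2\theta_H$. The existing detector-level study, for 500 GeV and 3 ab$^{-1}$, needs $s_H\ge0.38$ for a $5\sigma$ discovery at fiveplet mass $m_5=300$ GeV. We reweight its published event yields to a right-handed electron beam, merge its two charged channels, and add the decay $H_5^0\to ZZ$. At the same luminosity the threshold falls to $0.18$, and the charged and neutral states are each observed at $5\sigma$ for $s_H\ge0.26$. We then add six-jet final states, using analytic signal rates and published triboson efficiencies. The projected threshold becomes $0.11$ at 300 GeV, and the discoverable cross section is about ten times smaller than before throughout $250\le m_5\le400$ GeV. At 375 GeV, where ATLAS has a $3.3\sigma$ local excess, the projection gives discovery for $s_H\ge0.20$ and exclusion above $0.125$, compared with the ATLAS expected limit of $0.17$. No new simulation is used, and we state the detector assumptions behind each result.
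\end{abstract}

\maketitle

\section{INTRODUCTION}

The 125 GeV Higgs boson may not be the only source of the weak boson masses. In the Georgi-Machacek (GM) model \cite{GM} a fraction $s_H^2$ of the squared masses comes from two scalar triplets, and a custodial symmetry keeps $\rho=1$ at tree level. The characteristic prediction is a degenerate fiveplet $(H_5^{\pm\pm},H_5^\pm,H_5^0)$ with a tree-level $H_5^\pm W^\mp Z$ vertex.

Fiveplet production in $e^+e^-$ collisions was computed in Ref.~\cite{GVW}, and a recoil measurement of the vertex was studied in Ref.~\cite{KYY}. Chiang, Kanemura and Yagyu \cite{CKY} proposed to search for the charged and neutral peaks in $W^+W^-Z$ events. Zhang, Sun, Luo and Zhang \cite{ZSLZ} simulated this search at detector level, with unpolarized beams and two or three leptons in the final state. At $\sqrt s=500$ GeV, with 3 ab$^{-1}$ and $m_5=300$ GeV, their best channel reaches $5\sigma$ at $s_H=0.38$. Their neutral channel stays below $5\sigma$ for all $s_H\le0.4$. We know of no stronger dedicated ILC projection, although the LHC has since overtaken this one \cite{ATLASvbf,ATLASpair}.

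Three features of the process leave room for improvement. The $W^+W^-Z$ background comes almost entirely from left-handed electrons, while the signal does not. The neutral state decays mostly to $ZZ$. Finally, a third of all triboson events contain six jets.

None of these observations is ours. Polarized beams and hadronic decays were used to study quartic gauge couplings by Han, He and Yuan \cite{HHY} and by Beyer et al.~\cite{Beyer}. The $ZZ$ contribution was mentioned, but not included, in Ref.~\cite{ZSLZ}. Our contribution is to derive the fiveplet reach that they give together.

The paper is organized as follows. Section II derives the signal rates and their polarization dependence, and recalls the present constraints. Sections III and IV treat the charged and neutral states. Section V gives the combined reach, Section VI tests the mass degeneracy, and Section VII concludes.

\section{THE MODEL FRAMEWORK}

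\subsection{Couplings and production rates}

Let $v_X$ be the triplet vacuum expectation value and $s_H=2\sqrt2\,v_X/v$. The couplings we need are \cite{GVW,ZSLZ}
\begin{equation}
g_{H_5^+W^-Z}=-g\,m_Zs_H,\qquad
g_{H_5^0WW}=\frac{s_H}{\sqrt3}\,g\,m_W,\qquad
g_{H_5^0ZZ}=-\frac{2s_H}{\sqrt3}\,\frac{g\,m_Z}{c_w}.
\end{equation}
As in Refs.~\cite{CKY,ZSLZ}, the custodial triplet is taken to be heavier than the fiveplet, so that $H_5$ decays only to vector boson pairs. We use the narrow width approximation and neglect interference with the continuum. The inputs are $m_W=80.4$ GeV, $m_Z=91.19$ GeV and $s_w^2=0.231$.

Both production processes are Higgsstrahlung through a virtual $Z$. For the accompanying boson $V=W,Z$, define
\begin{equation}
M_\pm=m_5\pm m_V,\qquad
\lambda=\Big(1-\frac{M_+^2}{s}\Big)\Big(1-\frac{M_-^2}{s}\Big),\qquad
F_V=\sqrt\lambda\,\Big(\lambda+\frac{12m_V^2}{s}\Big).
\end{equation}
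The Standard Model (SM) Higgsstrahlung cross section is $\bar\sigma F_Z$, where
\begin{equation}
\bar\sigma=\frac{G_F^2m_Z^4}{96\pi s}\,\frac{1+(1-4s_w^2)^2}{(1-m_Z^2/s)^2}=52.3\ {\rm fb}\qquad(\sqrt s=500\ {\rm GeV}).
\end{equation}
The sum over the polarizations of $V$ is proportional to $F_V/m_V^2$. We therefore multiply $\bar\sigma F_V$ by $m_Z^2/m_V^2$ and by the squared coupling in units of $gm_Z/c_w$. Summing over both charges gives
\begin{equation}
\sigma(H_5^\pm W^\mp)=s_H^2\sigma_\pm,\quad \sigma_\pm=2\bar\sigma F_W,\qquad
\sigma(H_5^0Z)=s_H^2\sigma_0,\quad \sigma_0=\tfrac43\bar\sigma F_Z ,
\end{equation}
in agreement with Eqs.~(35) and (36) of Ref.~\cite{CKY}. The neutral branching fraction is
\begin{equation}
B_{ZZ}=\frac{2\varphi_Z}{2\varphi_Z+\varphi_W},\qquad
\varphi_V=\sqrt{1-4r_V}\,(1-4r_V+12r_V^2),\qquad r_V=\frac{m_V^2}{m_5^2}.
\end{equation}
Numerical values are listed in Table~\ref{rates}.

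\begin{table}[htb]
\begin{tabular}{c|ccccc}
\hline\hline
$m_5$ [GeV] & $\sigma_\pm$ [fb] & $\sigma_0$ [fb] & $B_{ZZ}$ & $K_W$ & $K_Z$\\
\hline
250 & 59.7 & 42.5 & 0.630 & 0.902 & 0.898\\
300 & 39.6 & 28.4 & 0.640 & 0.880 & 0.874\\
350 & 22.1 & 15.8 & 0.647 & 0.840 & 0.827\\
375 & 14.7 & 10.1 & 0.649 & 0.804 & 0.781\\
400 & 7.93 & 4.31 & 0.651 & 0.735 & 0.670\\
\hline\hline
\end{tabular}
\caption{\label{rates}Unpolarized Born cross sections divided by $s_H^2$ at 500 GeV, the $ZZ$ branching fraction, and the radiation factors of Eq.~(\ref{K}).}
\end{table}

\subsection{Initial state radiation}

Radiation lowers the signal near threshold. We bound the loss using the standard radiator \cite{KF}
\begin{equation}
R(x)=\beta x^{\beta-1}\Big(1+\frac{3\beta}4\Big)-\beta\Big(1-\frac x2\Big)>0,\qquad
\beta=\frac{2\alpha}{\pi}\Big(\ln\frac{s}{m_e^2}-1\Big)=0.1235 .
\end{equation}
At squared energy $t=s(1-x)$ the Born cross section is proportional to $\sqrt{t-M_+^2}\,G(t)$, with
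\begin{equation}
G=\frac{\sqrt{t-M_-^2}\;P}{t^2(t-m_Z^2)^2},\quad
P=t^2-2at+b,\quad a=m_5^2-5m_V^2,\quad b=(m_5^2-m_V^2)^2 .
\end{equation}
Differentiating,
\begin{equation}
\frac{d\ln G}{d\ln t}<\frac{t}{2(t-M_-^2)}+\frac{tP'}{P}-4 .
\end{equation}
In our mass range $y=m_5/m_V$ lies between 2.7 and 5. For $t\ge M_+^2$ the first term is at most $(1+y)^2/(8y)<1$. The second is at most 3, because $3P-tP'=t^2-4at+3b$ is positive when $4a^2<3b$, which holds for $5<y^2<30$.

Hence $G$ decreases with $t$, and $\sigma(s(1-x))\ge\sigma(s)\sqrt{1-x/x_0}$ with $x_0=1-M_+^2/s$. Integrating this against $R(x)$ and using $1-x/2\le1$ gives $\sigma_{\rm ISR}\ge K_V\sigma$, where
\begin{equation}\label{K}
K_V=\Big(1+\frac{3\beta}4\Big)\frac{\Gamma(1+\beta)\Gamma(\frac32)}{\Gamma(\frac32+\beta)}\,x_0^\beta-\frac{2\beta}3x_0
=1.018\,x_0^{\beta}-0.082\,x_0 .
\end{equation}

\subsection{Beam polarization}

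For massless electrons only $e^-_Re^+_L$ and $e^-_Le^+_R$ annihilate. Let $f=\sigma_{RL}/(\sigma_{RL}+\sigma_{LR})$ for a given process in a given selection region. With polarizations $(P_-,P_+)=(+0.8,-0.3)$, its unpolarized yield is multiplied by
\begin{equation}\label{pol}
p(f)=(1+P_-)(1-P_+)f+(1-P_-)(1+P_+)(1-f)=0.14+2.20f .
\end{equation}

For the signal, $f$ does not depend on the cuts. The amplitude has the form $g_\chi\,\epsilon_\chi^\mu T_\mu$, where $g_\chi$ is the chiral $Zee$ coupling, $\epsilon_\chi$ is a circular polarization vector along the beam, and $T_\mu$ depends only on the final state. A rotation by $\pi$ about an axis perpendicular to the beam exchanges $\epsilon_R$ and $\epsilon_L$. The two normalized final-state distributions are therefore rotated copies of each other. Cuts on masses, $p_T$, $|\eta|$ and $\Delta R$ are invariant under this rotation, so they have equal efficiencies for the two helicities. It follows that
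\begin{equation}
f_S=\frac{s_w^4}{s_w^4+(\frac12-s_w^2)^2}=0.424,\qquad p_S=1.07 .
\end{equation}

As a check, the ILD sample of $\mu^+\mu^-$ plus a 300 GeV scalar with SM coupling contains 1559 events for 1.6 ab$^{-1}$ and the opposite polarization signs \cite{ILD}. Our formulas give 1610 events at Born level and a lower bound of 1410 with radiation.

For the background, Table 6 of Ref.~\cite{Potter} gives $W^+W^-Z$ cross sections at 500 GeV of 0.006 pb for $(+0.8,-0.3)$ and 0.083 pb for $(-0.8,+0.3)$. Allowing for rounding,
\begin{equation}
\frac{0.14+2.20f}{2.34-2.20f}<\frac{6.5}{82.5}\quad\Longrightarrow\quad f_{WWZ}<0.019 .
\end{equation}
The corresponding $ZZZ$ entries, 0.001 and 0.002 pb, give $f_{ZZZ}<1/2$.

The unpolarized Born cross sections are 39.76 fb for $W^+W^-Z$ and 1.12 fb for $ZZZ$ \cite{NLO}. We raise the latter to 1.13 fb because it was computed for $m_h=120$ GeV. With right-handed beams the backgrounds are then at most
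\begin{equation}\label{bkg}
\sigma_{WWZ}=7.2\ {\rm fb},\qquad \sigma_{ZZZ}=1.40\ {\rm fb}.
\end{equation}
One-loop corrections lower the unpolarized rates by 16--17\% \cite{NLO}. We do not use this reduction.

\subsection{Constraints on the parameter space}

The ATLAS combination of vector boson fusion searches \cite{ATLASvbf} excludes $s_H$ above 0.10--0.36 for $200\le m_5\le1500$ GeV. At $m_5=375$ GeV its expected limit is $0.17$, and the data show an excess of $3.3\sigma$ local and $2.5\sigma$ global significance.

ATLAS also excludes pair-produced doubly charged scalars decaying to $W^\pm W^\pm$ below 350 GeV \cite{ATLASpair}. This bound is independent of $s_H$ and applies to our mass ordering. We keep the masses below 350 GeV only for comparison with Ref.~\cite{ZSLZ}. The range still open is above 350 GeV.

\section{SEARCHING FOR $H_5^\pm$}

For disjoint regions with expected signal and background yields $n_S$ and $n_B$, we use \cite{CCGV}
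\begin{equation}\label{sig}
S^2=\sum2\Big[(n_S+n_B)\ln\Big(1+\frac{n_S}{n_B}\Big)-n_S\Big],\qquad
q=\sum2\Big[n_S-n_B\ln\Big(1+\frac{n_S}{n_B}\Big)\Big].
\end{equation}
Here $S$ is the local discovery significance, defined as in Ref.~\cite{ZSLZ}, and $q=3.84$ gives the median 95\% CL$_s$ limit. Both increase with $n_S$ and decrease with $n_B$. The luminosity is $L=3$ ab$^{-1}$ unless stated otherwise.

\subsection{Processes A and B}

Reference~\cite{ZSLZ} studies two decay chains that end in three leptons, two jets and missing energy. The associated $W$ decays hadronically in process A and leptonically in process B. For $m_5=300$ GeV and $s_H=0.2$, its Tables I and II give these yields after all cuts:
\begin{center}
\begin{tabular}{c|ccc}
\hline\hline
 & signal & $W^+W^-Z$ & other backgrounds\\
\hline
A & 7.21 & 23.09 & 0.09\\
B & 7.50 & 21.03 & 0.07\\
\hline\hline
\end{tabular}
\end{center}

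We accept an event if it passes either set of cuts. The two signals are different decay chains, so the union contains at least their sum. It contains at most the sum of the two backgrounds. By the monotonicity of Eq.~(\ref{sig}), the values
\begin{equation}\label{ABu}
n_S=368\,s_H^2,\qquad n_B=44.28
\end{equation}
give a lower bound on the sensitivity, whatever the overlap of the two regions.

To polarize the beams we need $f_{WWZ}$ after cuts, which has not been published. We assume $f_{WWZ}\le0.05$, more than twice the inclusive bound, so that $p\le0.25$. Section V also shows the result for $f_{WWZ}=0.15$. The other backgrounds are given the largest possible factor, $p=2.34$. Then
\begin{equation}\label{ABp}
n_S=393\,s_H^2,\qquad n_B=0.25\times44.12+2.34\times0.16=11.40 .
\end{equation}

\subsection{Process E: $W^+W^-Z$ in six jets}

Process E is $H_5^\pm W^\mp$ production with all three bosons decaying hadronically. We select events tagged as $W^+W^-Z$ in which either $WZ$ mass lies within 10 GeV of $m_5$. The projection rests on three inputs, each carried over from a published simulation.

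{\it (a) Efficiency.} Beyer et al.~\cite{Beyer} simulated six-jet triboson events at 1 TeV, including detector response and rejection of $t\bar t$. They reconstruct $\epsilon_W=12\%$ of all $W^+W^-Z$ events and $\epsilon_Z=8\%$ of all $ZZZ$ events. We assume these values at 500 GeV, for both signal and continuum. The parton-level estimates of Ref.~\cite{HHY}, 18.4\% and 16.8\%, are larger.

The tables of Ref.~\cite{ZSLZ} support using one efficiency for signal and continuum. At 300 GeV the trilepton preselection keeps 15.5 signal events per fb of cross section, against 14.4 for the continuum. The preselected yields at 300, 350 and 400 GeV follow our $\sigma_\pm$ to within about 2\%.

{\it (b) Reducible background.} With 80\% right-handed electrons at 1 TeV, the $W^+W^-Z$ cross section is 12 fb \cite{TDR} and the purity is 94\% \cite{Beyer}. The contamination, mainly $t\bar t$, is thus equivalent to $12\times6/94=0.77$ fb of $W^+W^-Z$. We multiply this by 1.3, the largest possible effect of the positron polarization, and by 4 for the $1/s$ growth of the $t\bar t$ rate. Assuming the same rejection at 500 GeV, we add the resulting 4.0 fb to Eq.~(\ref{bkg}).

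{\it (c) Mass window.} Table V of Ref.~\cite{ZSLZ} gives the fraction $w$ of the continuum in which one given $WZ$ mass falls in the window. With two $W$ bosons the accepted fraction is at most $2w$, and we use this for the whole background. Since $w$ falls between 350 and 400 GeV, we use its 350 GeV value at 375 GeV.

The same table shows that the window keeps 67--82\% of the signal in our mass range, and we take $\eta=2/3$. This is reasonable for jets as well: a dijet energy resolution of $0.3\sqrt{E/{\rm GeV}}$ GeV \cite{CKY} corresponds to a peak width near 6 GeV at $m_5=375$ GeV.

The yields, listed in Table~\ref{six}, are
\begin{equation}\label{E}
n_S^E=L\,\epsilon_W\,\eta\,p_S\,K_W\,\sigma_\pm s_H^2,\qquad
n_B^E=L\,\epsilon_W\,(2w)\times11.2\ {\rm fb}.
\end{equation}

\section{SEARCHING FOR $H_5^0$}

\subsection{Process D with both decay modes}

Process D of Ref.~\cite{ZSLZ} is $ZH_5^0$ production with $Z\to\ell^+\ell^-$ and $H_5^0\to W^+W^-\to4j$. For $s_H=0.2$, its Table IV gives 5.10 signal events, 16.23 $W^+W^-Z$ events and 1.00 other background events.

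None of the cuts involves a dijet mass. The decay $H_5^0\to ZZ\to4j$ therefore enters the same region, and the background is unchanged. Its rate relative to the $W^+W^-$ mode is
\begin{equation}
\frac{B_{ZZ}}{1-B_{ZZ}}\,\frac{B(Z\to jj)^2}{B(W\to jj)^2}=\frac{0.64}{0.36}\Big(\frac{0.699}{0.674}\Big)^2=1.91 .
\end{equation}

We calibrate the relative efficiency on the continuum samples in the same table. The preselection keeps 42.33 $ZZZ$ events and 566.93 $W^+W^-Z$ events, for cross sections of 1.1 and 39 fb \cite{CKY}. The efficiency ratio is
\begin{equation}
\frac{42.33}{566.93}\times\frac{39\times0.674^2}{3\times1.1\times0.699^2}=0.82 ,
\end{equation}
and we assume 0.8 for the signal. With unpolarized beams,
\begin{equation}\label{Du}
n_S=\frac{5.10}{0.04}\,(1+0.8\times1.91)\,s_H^2=322\,s_H^2,\qquad n_B=17.23 .
\end{equation}
With polarized beams, treated as in Eq.~(\ref{ABp}),
\begin{equation}\label{Dp}
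n_S=345\,s_H^2,\qquad n_B=0.25\times16.23+2.34\times1.00=6.40 .
\end{equation}
This region alone reaches $5\sigma$ at $s_H=0.22$. Vetoing a third isolated lepton makes it disjoint from $A\cup B$, at negligible cost to a signal with no third prompt lepton.

\subsection{Process F: $ZZZ$ in six jets}

Process F is $ZH_5^0\to ZZZ\to6j$, with at least one $ZZ$ mass within 10 GeV of $m_5$. We use the efficiency $\epsilon_Z$ and the purity of 29\% found in Ref.~\cite{Beyer}. The contamination there is mostly $W^+W^-Z$, so this purity should be cautious for right-handed beams at 500 GeV.

In Table III of Ref.~\cite{ZSLZ}, a fraction $11.84/72.02$ of the $ZZZ$ events falls in a 30 GeV recoil window near 300 GeV. For three pairings and a 20 GeV window this gives at most 0.33. The phase space density of the pair mass peaks near 300 GeV, and we assume a fraction 0.35 at all masses. Then
\begin{equation}\label{F}
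n_S^F=L\,\epsilon_Z\,\eta\,p_S\,K_Z\,B_{ZZ}\,\sigma_0s_H^2,\qquad
n_B^F=L\,\epsilon_Z\times0.35\times\frac{1.40\ {\rm fb}}{0.29}=406 .
\end{equation}

\begin{table}[htb]
\begin{tabular}{c|c|cc|cc}
\hline\hline
$m_5$ [GeV] & $w$ & $n_S^E/s_H^2$ & $n_B^E$ & $n_S^F/s_H^2$ & $n_B^F$\\
\hline
250 & 0.1082 & 13800 & 873 & 4120 & 406\\
300 & 0.0874 & 8960 & 705 & 2720 & 406\\
350 & 0.0780 & 4780 & 629 & 1440 & 406\\
375 & 0.0780 & 3040 & 629 & 878 & 406\\
400 & 0.0542 & 1500 & 437 & 322 & 406\\
\hline\hline
\end{tabular}
\caption{\label{six}Six-jet yields from Eqs.~(\ref{E}) and (\ref{F}), for 3 ab$^{-1}$ with $(P_-,P_+)=(+0.8,-0.3)$.}
\end{table}

\section{MORE DISCUSSION OF THE COMBINED REACH}

Inserting the yields into Eq.~(\ref{sig}) gives the thresholds in Table~\ref{bench} for $m_5=300$ GeV. The second to fourth rows use the detector model, cuts and background processes of Ref.~\cite{ZSLZ}, so they are direct comparisons with it. The second row needs no assumption about $f_{WWZ}$. The fourth row also covers the case of $f_{WWZ}=0.05$ with an additional background almost as large as the polarized $W^+W^-Z$ one.

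\begin{table}[htb]
\begin{tabular}{l|cc}
\hline\hline
analysis & $s_H$ for $5\sigma$ & $s_H$ for 95\% CL\\
\hline
B, unpolarized (yields of Ref.~\cite{ZSLZ}) & 0.38 & 0.24\\
$A\cup B$ and D with $ZZ$, unpolarized & 0.24 & 0.15\\
same, polarized, $f_{WWZ}=0.05$ & 0.18 & 0.11\\
same, polarized, $f_{WWZ}=0.15$ & 0.20 & 0.13\\
third row together with E and F & 0.11 & 0.07\\
\hline\hline
\end{tabular}
\caption{\label{bench}Reach at $m_5=300$ GeV for 3 ab$^{-1}$.}
\end{table}

Table~\ref{scan} gives the mass dependence from the six-jet channels alone. For example, at $m_5=375$ GeV and $s_H=0.20$, process E has 121 signal events on a background of 629, and process F has 35 on 406. They contribute 22.0 and 3.0 to $S^2$, so $S=5.0$. The table also shows the reach for 1.6 ab$^{-1}$, which is the share of this polarization in the standard 4 ab$^{-1}$ running plan \cite{ILD}.

\begin{table}[htb]
\begin{tabular}{c|c|cc|cc}
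\hline\hline
 & Ref.~\cite{ZSLZ}, 3 ab$^{-1}$ & \multicolumn{2}{c|}{E and F, 3 ab$^{-1}$} & \multicolumn{2}{c}{E and F, 1.6 ab$^{-1}$}\\
$m_5$ [GeV] & $5\sigma$ & $5\sigma$ & 95\% CL & $5\sigma$ & 95\% CL\\
\hline
250 & 0.31 & 0.10 & 0.063 & 0.12 & 0.073\\
300 & 0.38 & 0.12 & 0.074 & 0.14 & 0.087\\
350 & 0.52 & 0.16 & 0.099 & 0.19 & 0.117\\
375 & --   & 0.20 & 0.125 & 0.24 & 0.147\\
400 & 0.85 & 0.27 & 0.166 & 0.31 & 0.195\\
\hline\hline
\end{tabular}
\caption{\label{scan}Reach in $s_H$. The second column is obtained by scaling the signal in Table V of Ref.~\cite{ZSLZ} with $s_H^2$.}
\end{table}

At equal luminosity the discovery threshold improves by a factor 3.1--3.3 in $s_H$, or about ten in cross section, at every mass where a comparison is possible.

The decay-independent ILD recoil search \cite{ILD} also applies to $H_5^0$, with scale factor $\frac43s_H^2$. Its tabulated selection at 300 GeV has 878 signal events for unit scale factor and 6376 background events. At our exclusion limit $s_H=0.07$ it would contain only six signal events.

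At 375 GeV, a mass that is still allowed, the projected limit of 0.125 is stronger than the ATLAS expected limit of 0.17. In a Gaussian approximation, the ATLAS excess corresponds to $s_H\simeq0.17\sqrt{3.3/1.96}=0.22$. Such a signal would give $6.0\sigma$ with 3 ab$^{-1}$ and $4.4\sigma$ with 1.6 ab$^{-1}$.

The six-jet numbers depend on the inputs of Secs.~III\,B and IV\,B, but only through a fourth root. For $n_S\ll n_B$ the reach scales as
\begin{equation}
s_H\propto\Big(\frac{k}{\epsilon L\eta^2}\Big)^{1/4},
\end{equation}
where $k$ rescales the background. At 375 GeV and $s_H=0.17$ we find $q=12.7$. The projection therefore remains stronger than the ATLAS expected limit if the efficiencies are three times smaller, or if the backgrounds are three times larger. For orientation, a 500 GeV study of six-jet $Zh$ events keeps 23\% of the hadronic signal \cite{Pand}, a factor 1.6 below the fraction implied by $\epsilon_W$.

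Like Ref.~\cite{ZSLZ}, we have omitted systematic errors. If the background shape is known and its normalization is taken from events outside the windows, the six-jet thresholds rise by at most about 7\%.

\section{TESTING THE MASS DEGENERACY OF CHARGED AND NEUTRAL SCALARS}

The test in Ref.~\cite{ZSLZ} requires a charged and a neutral peak at the same mass. Tight dijet mass cuts are used there to remove $H_5^0\to ZZ$, and they weaken the neutral signal. These cuts are unnecessary, because anything recoiling against a $Z$ is neutral, however it decays.

We instead keep regions D and $A\cup B$, and count each state's leakage into the other region as background. A scalar decays isotropically, so the laboratory energy of each daughter is uniform over an interval of length $2p_Hp^*/m_5$. Here $p_H$ is the momentum of the scalar and $p^*$ is the decay momentum in its rest frame. At $m_5=300$ GeV this length is 119 GeV for both $H_5^\pm\to W^\pm Z$ and $H_5^0\to W^+W^-$.

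A window $M_1<M<M_2$ on the mass of the other two bosons is an energy interval of length $(M_2^2-M_1^2)/(2\sqrt s)$. The windows of Ref.~\cite{ZSLZ} are 296--306 GeV for D, 290--320 GeV for A and 290--310 GeV for B. They correspond to 6.0, 18.3 and 12.0 GeV. Thus at most 5.0\% of the charged signal enters the D window, and at most 25.4\% of the neutral $W^+W^-$ signal enters the A or B window. We assume that the preselection does not distort these fractions.

The preselections keep 19.1 events per fb of $W^+W^-Z$ signal in the dilepton sample and 15.5 in the trilepton sample. For $ZZZ$ we use the continuum value of 3.4 trilepton events per fb, and let all of them leak. The neutral cross sections are $10.2\,s_H^2$ fb for $W^+W^-$ and $18.2\,s_H^2$ fb for $ZZ$. The backgrounds become
\begin{align}
n_B^D&=6.40+1.07\,(39.6\times19.1\times0.050)\,s_H^2\simeq6.40+41\,s_H^2,\\
n_B^{A\cup B}&=11.40+1.07\,(10.2\times15.5\times0.254+18.2\times3.4)\,s_H^2\simeq11.40+109\,s_H^2 .
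\end{align}

With the signals of Eqs.~(\ref{ABp}) and (\ref{Dp}), the neutral peak reaches $5\sigma$ at $s_H=0.231$ and the charged peak at $s_H=0.254$. No six-jet input is used here. At $s_H=0.4$ the two significances are 10.8 and 9.3. The corresponding values in Table VI of Ref.~\cite{ZSLZ}, at the same luminosity, are 2.63 and 4.98.

\section{CONCLUSIONS}

We have extended the reach of the 500 GeV ILC for the custodial fiveplet in two steps. The first reweights the samples of Ref.~\cite{ZSLZ} at $m_5=300$ GeV. It lowers the $5\sigma$ threshold from $s_H=0.38$ to $0.18$, and allows a $5\sigma$ observation of both states for $s_H\ge0.26$. The second adds six-jet events. It lowers that threshold to $0.11$ and reaches masses not yet excluded, with discovery at 375 GeV for $s_H\ge0.20$.

The signal rates, the radiation bound, the signal polarization factor and the bound for the merged region are derived analytically. The detector response is not. The leptonic results inherit the background model of Ref.~\cite{ZSLZ} and use our stated values for $f_{WWZ}$, the $ZZ$ efficiency and the leakage. The six-jet results are projections that transfer efficiencies from 1 TeV and window fractions from leptonic samples. A dedicated simulation at 500 GeV is needed to confirm them.

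Under these assumptions the search improves on the earlier ILC projection at all masses considered, and on the present ATLAS sensitivity at 375 GeV. We do not claim that it surpasses the High-Luminosity LHC, for which a statistical rescaling of the ATLAS limit suggests $s_H\simeq0.08$ at that mass. It would, however, test the 375 GeV excess decisively in an independent production process.

\end{document}
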